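\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ld}{\mathfrak{d}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Lm}{\mathfrak{m}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\val}[1]{\langle#1\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\begin{document}

\title[Periodic Leibniz derivations]{Periodic prederivations and Leibniz
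derivations of Lie algebras: the optimal nilpotency class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B40, 17B30}

\begin{abstract}
We determine, for every $k$, the largest nilpotency class of a complex Lie
algebra with a periodic $k$-Leibniz derivation. For derivations ($k=1$) it is
two, by a theorem of Burde and Moens. We show that it is five for
prederivations ($k=2$), that it is $k+3$ for odd $k\ge 3$, and that it is $k+4$
for even $k\ge 4$. We also characterize the Lie algebras with a periodic
prederivation by a grading, and by the existence of a prederivation whose
inverse is a prederivation. The analogue of the latter characterization fails
for all $k\ge 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lg$ be a finite-dimensional complex Lie algebra. If $\Lg$ has a
nonsingular derivation, then it is nilpotent by Jacobson's theorem \cite{JAC},
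but its class can be arbitrarily large. Much more is true if the derivation is
{\it periodic}, that is, of finite multiplicative order. Kostrikin and Kuznetsov
\cite{KK} showed that $\Lg$ is abelian unless six divides this order. Burde and
Moens \cite{BM} proved that the class is always at most two. Their Theorem 3.10
says that a periodic derivation exists exactly when $\Lg$ has a hexagonal
grading, and exactly when $\Lg$ has a nonsingular derivation whose inverse is a
derivation. In \cite{BM2} they extended the bound to all but finitely many
characteristics, depending on the order, and they treated derivations satisfying
other polynomial identities.

Derivations are the case $k=1$ of the $k$-Leibniz derivations of Moens
\cite{MOE}, which obey the Leibniz rule on brackets of length $k+1$. For $k=2$
these are the prederivations. Jacobson's theorem remains true for prederivations
\cite{BAJ} and for all $k$ \cite{MOE}. For the results of \cite{BM} the case
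$k=2$ was already left open. Section 5 of that paper excludes periodic
prederivations for several families of Lie algebras, gives an example of class
five, and raises two questions. How can the class of a Lie algebra with a
periodic prederivation be bounded? And does Theorem 3.10 extend to
prederivations? We know of no earlier bound on the class in terms of $k$ alone,
for any $k\ge 2$.

In this paper we answer both questions, and we solve the corresponding problems
for every $k$. The largest class of a Lie algebra with a periodic $k$-Leibniz
derivation turns out to be
\[
c(k)=\begin{cases}
2 & \text{if } k=1,\\
k+3 & \text{if $k=2$, or $k\ge 3$ is odd},\\
k+4 & \text{if $k\ge 4$ is even},
\end{cases}
\]
see theorem \ref{main}. The characterization by inverses extends to $k=2$ and to
no larger $k$, see theorem \ref{equiv} and example \ref{filiform}.

The main difficulty is that for $k\ge 2$ the eigenspaces do not grade $\Lg$, so
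that a short bracket of eigenvectors may have many eigencomponents. We view a
long nonzero bracket as a tree, and we show that the eigenvalues of these
components have a prescribed weighted mean. Together with the equation of the
unit circle this gives strong restrictions on the eigenvalues at the leaves.

\section{Periodic Leibniz derivations}

Lie algebras are complex and finite-dimensional, apart from free Lie algebras
and the auxiliary algebras in section \ref{examples}. We write
$[x_1,\ldots,x_n]=[x_1,[x_2,\ldots,[x_{n-1},x_n]\cdots]]$, and we let $\om$ be a
primitive third root of unity.

\begin{defi}
Let $k\ge 1$. A linear map $P\colon\Lg\to\Lg$ is a {\it $k$-Leibniz derivation}
if
\[
P([x_1,\ldots,x_{k+1}])=\sum_{s=1}^{k+1}[x_1,\ldots,P(x_s),\ldots,x_{k+1}]
\]
for all $x_s\in\Lg$. It is {\it periodic} if some positive power of $P$ is the
identity.
\end{defi}

A periodic $P$ is diagonalizable, and its eigenvalues are roots of unity. We
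begin with two lemmas on such numbers. The first one is a variant of the rhombus
argument in \cite[Lemma 5.4]{BM}. The second one collects standard facts.

\begin{lem}\label{rhombus}
Suppose that $\al,\be,\ga$ and $\al+\be+\ga$ are nonzero, and that
$\al^{-1}+\be^{-1}+\ga^{-1}=(\al+\be+\ga)^{-1}$. Then two of $\al,\be,\ga$ are
opposite. This applies in particular if all four numbers have absolute value
one.
\end{lem}

\begin{proof}
Clearing denominators gives $(\al+\be)(\be+\ga)(\ga+\al)=0$. On the unit circle,
inversion is complex conjugation, which is additive.
\end{proof}

\begin{lem}\label{roots}
Let $u,v$ be roots of unity.
\begin{itemize}
\item[(a)] If $Au+Bv$ is a root of unity for integers $A,B\ge 0$ with
$A+B\ge 3$, then $\abs{A-B}=1$ and $v=-u$.
\item[(b)] The number $3u+v$ determines $u$ and $v$.
\item[(c)] If $\abs{\im u}>\abs{\im v}>0$ and $\im u/\im v$ is rational, then
$\abs{\im u}=1$ and $\abs{\im v}=1/2$.
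\end{itemize}
\end{lem}

\begin{proof}
(a) The triangle inequality gives $\abs{A-B}\le 1$, with equality only for
$v=-u$. The case $A=B$ is impossible, since an integer $A\ge 2$ does not divide
a unit.

(b) If $3u+v=3u'+v'$, then all conjugates of the algebraic integer
$u-u'=(v'-v)/3$ have absolute value less than one. Hence it is zero.

(c) Write the quotient as $A/B$ in lowest terms, so that $\abs{A}\ge 2$. Then
$(u-\bar u)/A$ is a nonzero algebraic integer whose conjugates have absolute
value at most $2/\abs{A}$. This forces $\abs{A}=2=\abs{u-\bar u}$ and
$\abs{B}=1$.
\end{proof}

\begin{prop}\label{inverse}
The inverse of a periodic $k$-Leibniz derivation is a $k$-Leibniz derivation.
\end{prop}

\begin{proof}
The inverse has the same eigenspaces and the complex conjugate eigenvalues.
Conjugation preserves all additive relations between the eigenvalues.
\end{proof}

\section{Gradings}

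For prederivations the hexagonal gradings of \cite{BM} are replaced by the
following notion.

\begin{defi}
A Lie algebra is {\it antipodally graded} if it has a vector space decomposition
$\Lg=\Lg_1\oplus\Lg_{-1}$ with $[\Lg_a,[\Lg_b,\Lg_c]]\subseteq\Lg_{a+b+c}$ for
all $a,b,c\in\{1,-1\}$, where $\Lg_{3}=\Lg_{-3}=0$.
\end{defi}

The next result answers the question in \cite[Remark 5.6]{BM}.

\begin{thm}\label{equiv}
The following conditions on $\Lg$ are equivalent.
\begin{itemize}
\item[(1)] $\Lg$ has a periodic prederivation.
\item[(2)] $\Lg$ has a nonsingular prederivation whose inverse is a
prederivation.
\item[(3)] $\Lg$ is antipodally graded.
\item[(4)] $\Lg$ has a prederivation $P$ with $P^2=\id$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (3) implies (4) and (4) implies (1). Proposition \ref{inverse} shows
that (1) implies (2). Let $P$ be as in (2), with generalized eigenspaces
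$V_\al$. The Leibniz rule gives
$[V_\al,[V_\be,V_\ga]]\subseteq V_{\al+\be+\ga}$. If this product is nonzero,
then the same rule for $P^{-1}$ gives
$\al^{-1}+\be^{-1}+\ga^{-1}=(\al+\be+\ga)^{-1}$. So two of $\al,\be,\ga$ are
opposite. Choose any map $\sigma\colon\C^\times\to\{1,-1\}$ with
$\sigma(-\al)=-\sigma(\al)$. Then
$\sigma(\al)+\sigma(\be)+\sigma(\ga)=\sigma(\al+\be+\ga)$ for every nonzero
product. Hence the spaces $\Lg_a=\bigoplus_{\sigma(\al)=a}V_\al$ form an
antipodal grading.
\end{proof}

\begin{ex}\label{filiform}
Let $k\ge 3$, and let $\Lg$ have the basis $x,v_0,\ldots,v_k$ and the brackets
$[x,v_s]=v_{s+1}$ for $s<k$. Then $\Lg$ has a nonsingular $k$-Leibniz derivation
whose inverse is a $k$-Leibniz derivation, but it has no periodic one.
\end{ex}

Indeed, let $\be^2+k\be+1=0$. Put $P(v_0)=\be v_0$ and $P(v_k)=(k+\be)v_k$, and
let $P$ fix the other basis vectors. Since $k+\be^{-1}=(k+\be)^{-1}$, both $P$
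and $P^{-1}$ are $k$-Leibniz derivations. On the other hand, every basis of
$\Lg$ contains elements $x',w$ with $\ad(x')^kw\neq 0$. A periodic $k$-Leibniz
derivation would therefore have eigenvalues $\al,\ga$ with $\abs{k\al+\ga}=1$,
which is impossible.

\section{Trees}

We use the usual description of Lie monomials by trees, see \cite{BN}. A
{\it tree} has vertices of degree one, the {\it leaves}, and vertices of degree
three, each with a cyclic order of its edges. Let $X$ be the set of leaves and
$n=\abs{X}$. After the choice of a {\it root} $o\in X$, a tree is a multilinear
Lie monomial in the letters $X\setminus\{o\}$. Cutting an edge produces two
{\it branches}, each of which is a monomial. A branch with two leaves is a
{\it cherry}, and a tree with exactly two cherries is a {\it caterpillar}. We
often use the same letter for a branch and its set of leaves.

\begin{defi}
A {\it tree function} on $X$ is a function $f$ on the trees with leaves $X$ that
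satisfies skew-symmetry and the Jacobi identity. Equivalently, for any root, it
is a linear form on the multilinear part of the free Lie algebra on
$X\setminus\{o\}$. A set $J\subset X$ {\it occurs} if it is the set of leaves of
a branch of a tree $t$ with $f(t)\neq 0$.
\end{defi}

Given $f\neq 0$ and a root $o$, let $\Ll(f)$ be the quotient of the free Lie
algebra on $X\setminus\{o\}$ by the ideal generated by all monomials that repeat
a letter or whose set of letters does not occur. It is graded by the occurring
subsets of $X\setminus\{o\}$. The form $f$ descends to the top component, so
$\Ll(f)$ has class $n-1$.

\begin{lem}\label{comb}
Let $f\neq 0$ be a tree function with root $o$ and $n\ge 5$.
\begin{itemize}
\item[(a)] The function $f$ is nonzero on some caterpillar. An occurring set can
be ordered so that all its initial segments occur. An occurring proper subset of
$X\setminus\{o\}$ can be enlarged by one element to an occurring subset of
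$X\setminus\{o\}$. An occurring triple contains at least two occurring pairs.
\item[(b)] The occurring pairs in $X\setminus\{o\}$ form a connected graph on
this set.
\item[(c)] Suppose that all pairs in $X$ are coloured, and that the cherries of
each tree with $f(t)\neq 0$ have a common colour. Then the function that equals
$f$ on the trees of one given colour, and vanishes elsewhere, is a tree
function.
\end{itemize}
\end{lem}

\begin{proof}
A monomial is a linear combination of monomials $[x_1,\ldots,x_s]$ in the same
letters, with prescribed innermost letter $x_s$. Apply this to the whole tree,
to a branch, and to the tree in which a branch is regarded as one letter. This
gives the first three claims of (a). The last one is the Jacobi identity. If (b)
were false, the generators of $\Ll(f)$ would split into two commuting sets, and
the top component would vanish. For (c), note that the three trees in a Jacobi
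relation have a cherry in common, because $n\ge 5$.
\end{proof}

We also use the easy half of Lazard {\it elimination}, see \cite{REU}. Divide
the letters of a multilinear monomial into $x$'s and $y$'s, with at least one
$x$. Then the monomial is a linear combination of monomials in elements
$[y_1,\ldots,y_s,x]$ with $s\ge 0$, in which every letter is used once.

\begin{lem}\label{four}
Let $X=X_+\sqcup X_-$ with $\abs{X_\pm}\ge 3$. Let $E(a,b;c,d)$ be defined for
distinct $a,b,c,d\in X$, be skew in $a,b$, and satisfy
\begin{equation}\label{cocycle}
E(a,b;c,d)=E(a,x;c,d)+E(x,b;c,d)
\end{equation}
for every further $x\in X$. Suppose that $E(c,d;a,b)=-E(a,b;c,d)$, and that $E$
vanishes whenever $a,b$ lie in the same part. Then $E=0$.
\end{lem}

\begin{proof}
It suffices to consider $a,c\in X_+$ and $b,d\in X_-$. Choose further elements
$a'\in X_+$ and $b'\in X_-$. By \eqref{cocycle} we can replace any argument by
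another one from the same part. So
\[
E(a,b;c,d)=E(a',b';c,d)=E(a',b';a,b)=E(c,d;a,b)=-E(a,b;c,d).\qedhere
\]
\end{proof}

Now let $P$ be a periodic $k$-Leibniz derivation of $\Lg$. Let
$\Ld=\Lg\ltimes\Lg^*$ be the semidirect product with the coadjoint module,
equipped with its natural invariant form $(\,,)$. We extend $P$ by $-P^T$ on
$\Lg^*$. The extension is periodic and skew. If the leaves of a tree $t$ are
labelled by elements of $\Ld$, then its {\it value} $\val{t}$ is obtained by
pairing the two branches at any edge. This is a tree function. For example, a
caterpillar has the value
\begin{equation}\label{cat}
\bigl([x_r,\ldots,x_1,[a,b]],[c,d]\bigr).
\end{equation}
Exchanging two adjacent $x_s$ changes this by the value of a tree with three
cherries. Reading it from the other end multiplies it by $(-1)^r$.

From now on all labels are eigenvectors. The eigenvalue $\al_x$ at the leaf $x$
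is its {\it weight}. We put $\al(J)=\sum_{x\in J}\al_x$ and $W=\al(X)$, and we
call $j=n-k-2$ the {\it excess} of the tree. If all trees of excess $j$ have
value zero, then the class of $\Lg$ is at most $k+j$.

\begin{lem}\label{balance}
If $n\equiv 2\bmod k$ and $\val{t}\neq 0$, then $W=0$. The value of a branch $B$
with $\abs{B}\equiv 1\bmod k$ lies in the eigenspace for $\al(B)$.
\end{lem}

\begin{proof}
We may assume that each label lies in $\Lg$ or in $\Lg^*$. A nonzero value
requires exactly one label in $\Lg^*$, which we take as the root. The rest of
the tree is a linear combination of brackets $[x_1,\ldots,x_{n-1}]$ in $\Lg$,
and repeated use of the Leibniz rule shows that their eigenvalue is the sum of
the weights. Hence $W=0$. The second claim follows by pairing $B$ with
eigenvectors.
\end{proof}

Let $j\ge 1$. We put
\[
\de=W/j,\qquad m_J=\al(J)-(\abs{J}-1)\de .
\]
To {\it contract} a branch $B$ at $z$ means to replace it by one leaf, labelled
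by the component of the value of $B$ in the eigenspace for $z$. Let $\mu_B(z)$
be the value of the contracted tree, so that $\sum_z\mu_B(z)=\val{t}$. We define
\[
\ep_B=\sum_z(z-m_B)\mu_B(z).
\]
For two branches we write $\mu(z,z')$ for the value after both contractions. If
$\abs{B}=s+1$ and $z=m_B+e$, then the contracted tree has excess $j-s$ and total
weight $(j-s)\de+e$. For $s=j$, lemma \ref{balance} shows that $\mu_B$ is
concentrated at $z=m_B$. For $s<j$ the contracted tree has
\begin{equation}\label{shift}
\de'=\de+\frac{e}{j-s}.
\end{equation}
If $j=2$ and $K,K'$ are distinct cherries, then $\mu(z,z')\neq 0$ implies
$(z-m_K)+(z'-m_{K'})=0$. Therefore
\begin{equation}\label{opp}
\ep_K+\ep_{K'}=0\qquad\text{for } j=2.
\end{equation}
In particular, $\ep_K=0$ for every cherry of a tree of excess two with at least
three cherries.

\section{Periodic prederivations}

\begin{prop}\label{five}
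A Lie algebra with a periodic prederivation is nilpotent of class at most five.
\end{prop}

\begin{proof}
By theorem \ref{equiv} we may assume that all weights are $\pm1$. We show that
every tree with seven leaves has value zero. Here $W$ is odd, and after
replacing $P$ by $-P$ we may assume that $W>0$.

Suppose first that $t$ is not a caterpillar. Then one vertex of $t$ joins two
cherries $K,K'$ and a branch $T$ with three leaves. We compute
$V=\sum_z z\mu_K(z)$ in two ways. The value of $T$ is an eigenvector of weight
$\al(T)$. Regarding it as a leaf gives a tree of excess one, so that
$V=(\al(K)-W)\val{t}$. Next contract the cherry inside $T$ at any eigenvalue.
The resulting tree has six leaves and three cherries, so it has $\ep_K=0$. By
lemma \ref{balance}, its value or its total weight is zero. Summing over the
eigenvalues gives $V=\al(K)\val{t}$. Hence $W\val{t}=0$, and $\val{t}=0$.

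It follows that the value \eqref{cat} of a caterpillar does not depend on the
order of its three middle leaves. Call it $E(a,b;c,d)$. It satisfies
\eqref{cocycle} by the Jacobi identity, and $E(c,d;a,b)=-E(a,b;c,d)$. Assume
that $E(a,b;c,d)\neq 0$. The branch complementary to $[a,b]$ is an eigenvector,
so $z=\al_a+\al_b-W$ equals $\pm 1$, and only the $z$-component of $[a,b]$
contributes. A nonzero branch with three leaves cannot have three equal weights.
So for distinct middle leaves $x,x'$, neither $\al_a,\al_b,\al_x$ nor
$z,\al_x,\al_{x'}$ are all equal. The same holds at the other end.

The condition $z=\pm1$ gives $W\le 3$. If $W=3$, then $a,b,c,d$ have weight $1$,
and so does one middle leaf. This is excluded. Hence $W=1$, there are three
leaves of weight $-1$, and each cherry contains at most one of them. If $[a,b]$
contains one, then $z=-1$. So at most one middle leaf has weight $-1$, and
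$[c,d]$ must contain the third one. Thus $E$ vanishes if exactly one of the two
cherries has weights $1,1$. If both have weights $1,1$, then $E$ vanishes by
\eqref{cocycle}, applied with a middle leaf $x$. So $E=0$ whenever
$\al_a=\al_b$, and lemma \ref{four} finishes the proof.
\end{proof}

\section{Eigenvalues of branches}

In this section and the next one we assume that $k\ge 3$.

\begin{lem}\label{two}
In a tree of excess two we have $\ep_K=0$ for every cherry $K$.
\end{lem}

\begin{proof}
Fix the labels. By \eqref{opp} we need only consider caterpillars, and the
number $\ep_{[a,b]}$ for the caterpillar \eqref{cat} does not depend on the
order of the $k$ middle leaves. Call it $E(a,b;c,d)$. By \eqref{opp} we have
$E(c,d;a,b)=(-1)^{k+1}E(a,b;c,d)$. The Jacobi identity at the end $[c,d]$ and
this symmetry give \eqref{cocycle}.

Suppose that $E(a,b;c,d)\neq 0$, and let $x$ be a middle leaf. Place $x$ next to
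$[a,b]$. Then the value is nonzero after some contraction of $[a,b]$, and it
remains nonzero after some further contraction of the new leaf with $x$. We can
argue in the same way at the other end. Lemma \ref{balance} gives
\begin{equation}\label{unit}
\abs{W-\al_a-\al_b-\al_x}=1=\abs{W-\al_c-\al_d-\al_x}.
\end{equation}
Fix $c,d$ and put $M=X\setminus\{c,d\}$, so that $\abs{M}=k+2$. By
\eqref{cocycle} we have $E(a,b;c,d)=h(a)-h(b)$ for a nonconstant function $h$ on
$M$.

We claim that $\al(M)=0$. Assume otherwise. If $h$ is nonconstant on
$M\setminus\{x\}$, then $\abs{\al(M)-\al_x}=1$ by \eqref{unit}. So $\al_x$ is
one of the two, possibly equal, numbers $u,v$ of absolute value one with
$u+v=\al(M)$. This applies to all $x\in M$ with at most one exception. Let
$A\ge B$ be the multiplicities of $u,v$ among the non-exceptional leaves, with
$B=0$ if $u=v$. If there is no exception, then $(A-1)u+(B-1)v=0$ and
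$A+B\ge 5$. This forces $u=-v$, contrary to $\al(M)\neq 0$. So there is an
exception $x_0$. Then $h$ is constant on $M\setminus\{x_0\}$, and
\[
(A-1)u+(B-1)v+\al_{x_0}=0,\qquad A+B=k+1\ge 4.
\]
The triangle inequality excludes $B\le 1$. If $B\ge 2$, then by \eqref{unit} the
three distinct collinear points $2u$, $u+v$, $2v$ lie on a circle around
$W-\al_{x_0}$. This is impossible, and the claim follows.

Thus $E(a,b;c,d)\neq 0$ implies $\al_c+\al_d=W$, and by symmetry also
$\al_a+\al_b=W$. Consequently the weights are equal to some $u$ on one level set
of $h$, and to $W-u$ on the rest of $M$. Since $\al(M)=0$, the two parts have
the same size and $W=0$. In particular $k$ is even. Exchanging the roles of the
two cherries shows that $c,d$ also have weights $\pm u$. Now lemma \ref{four},
applied to the partition of $X$ by weight, gives $E=0$. This is a
contradiction.
\end{proof}

We regard $\C$ as a real plane with inner product $u\cdot v=\re(u\bar v)$.

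\begin{prop}\label{mean}
Let $t$ be a tree of excess $j\ge 1$, and let $B$ be a branch with
$\abs{B}\le j+1$. For every real affine function $\phi$ on $\C$ we have
\[
\sum_z\phi(z)\mu_B(z)=\phi(m_B)\val{t}.
\]
If $\mu_B$ is not identically zero and $\phi$ vanishes on its support, then
$\phi(m_B)=0$.
\end{prop}

\begin{proof}
For the first claim it suffices to show that $\ep_B=0$, since the same result
for $P^{-1}$ gives the conjugate identity. Let $\abs{B}=s+1$. The cases $s=0$
and $s=j$ are clear. Together with lemma \ref{two} this settles $j\le 2$. Let
$j\ge 3$ and use induction. Take two distinct cherries $K,K'$ and contract $K'$
at $m_{K'}+e$. By \eqref{shift} this replaces $m_K$ by $m_K-e/(j-1)$. Applying
the induction hypothesis and summing over $e$ gives $\ep_K=-\ep_{K'}/(j-1)$. By
symmetry we obtain $\ep_K=0$. For $2\le s<j$, contract a cherry $K$ inside $B$
at $m_K+e$. This replaces $m_B$ by $m_B+(j-s)e/(j-1)$. Hence
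$\ep_B=(j-s)\ep_K/(j-1)=0$.

The second claim follows from the first if $\val{t}\neq 0$. Otherwise we have
$\sum\mu_B(z)=\sum z\mu_B(z)=0$. Then the support has at least three points.
They lie on a circle, so they are not collinear, and $\phi=0$.
\end{proof}

\begin{prop}\label{norm}
Let $t$ be a tree of excess $j\ge 2$ with $\val{t}\neq 0$. There is a real
number $q$ such that
\begin{equation}\label{N}
\abs{m_B}^2=1+qs(j-s)
\end{equation}
for every branch $B$ with $\abs{B}=s+1\le j+1$.
\end{prop}

\begin{proof}
This is clear for $s=0$ and $s=j$. If $z=m_B+e$ has absolute value one, then
\begin{equation}\label{circle}
\abs{e}^2=1-\abs{m_B}^2-2\,m_B\cdot e.
\end{equation}
Let $B,B'$ be disjoint branches with $s+1$ and $s'+1$ leaves, where $s,s'\ge 1$
and $s+s'\le j$. Write $z=m_B+e$ and $z'=m_{B'}+e'$. We apply proposition
\ref{mean} first to $B'$ in the tree contracted at $z$, using \eqref{shift}, and
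then to $B$, using \eqref{circle}. This gives
\[
\sum_{z,z'}(e\cdot e')\mu(z,z')=-\frac{s'}{j-s}\sum_z\abs{e}^2\mu_B(z)
=\frac{s'}{j-s}\bigl(\abs{m_B}^2-1\bigr)\val{t}.
\]
The left side is symmetric in $B$ and $B'$. Hence $(\abs{m_B}^2-1)/(s(j-s))$ has
the same value for $B$ and $B'$. Any two cherries are disjoint, and any branch
with $1\le s<j$ is disjoint from some cherry. The claim follows.
\end{proof}

For fixed labels, $q$ is determined by any one cherry of $t$. By lemma
\ref{comb}(c) we may therefore restrict the tree function to the trees with a
given $q$. Then \eqref{N} holds, with this $q$, for every occurring set of at
most $j+1$ leaves.

\section{Upper bounds}

We first treat $q=0$. The statement concerns abstract tree functions, and it
will be used once more for $q\neq 0$.

\begin{prop}\label{zero}
Let $f\neq 0$ be a tree function on $n\ge 8$ leaves with weights of absolute
value one. Let $j\in\{3,4\}$, and define $\de$ and $m_J$ as above. Suppose that
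$\abs{m_J}=1$ for every occurring set with $\abs{J}\le j+1$. Then $\abs{\de}=1$.
Moreover, $n$ is odd if $j=3$, and $n\le 10$ if $j=4$.
\end{prop}

\begin{proof}
Let $\{a,b,c\}$ occur, together with the pairs $\{a,b\}$ and $\{b,c\}$. Lemma
\ref{rhombus} applies to $m_{abc}=m_{ab}+m_{bc}-\al_b$. It gives $\al_a=\de$, or
$\al_c=\de$, or $m_{ab}=-m_{bc}$. In the last case $m_{ab}=(\al_a-\al_c)/2$, so
that $\al_a=-\al_c$ and $\al_b=\de$. Thus every occurring triple contains a leaf
of weight $\de$. In particular $\abs{\de}=1$, and we normalize $\de=1$. Since
two disjoint triples occur, at least two leaves have weight $1$. We take one of
them as the root.

Write $x$ for leaves of weight $1$ and $y$ for all others. Adding a leaf $c$ to
$J$ replaces $m_J$ by $m_J+\al_c-1$. By lemma \ref{rhombus}, this can stay on
the unit circle only if $m_J=1$, or $\al_c=1$, or $\al_c=-m_J$. Ordering $J$ as
in lemma \ref{comb}(a), we conclude:
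\begin{itemize}
\item[$(*)$] An occurring set of at most $j+1$ leaves contains at most two
$y$'s. If it contains two, then their weights are opposite.
\end{itemize}
By elimination in $\Ll(f)$, the form $f$ is nonzero on a monomial in elements of
the types
\[
x,\qquad [y,x],\qquad [y',y,x]\quad\text{with }\al_{y'}=-\al_y.
\]
We call them {\it blocks}. Their weights, meaning the sums of the weights of
their leaves, are $1$, $1+\al_y$ and $1$ respectively. These have nonnegative
real parts and add up to $j-1$. By $(*)$, blocks $[y,x]$ and $[y',x']$ commute,
and $[y,y',x']=0$, unless $\al_{y'}=-\al_y$.

Let $j=3$ and suppose that $n$ is even. The number of blocks of odd length is
odd and at most two, so there is exactly one such block $w$. The other blocks
$u_s=[y_s,x_s]$, $1\le s\le r$, have total weight $1$. Hence no two $y_s$ have
opposite weights. So the $u_s$ commute, and $f([u_1,\ldots,u_r,w])\neq 0$. Since
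$n\ge 8$, we have $r\ge 2$, and $r\ge 3$ if $w$ is a letter. Put
$w'=[u_3,\ldots,u_r,w]$. Then $[y_2,w']=[u_3,\ldots,u_r,[y_2,w]]=0$. Indeed, by
$(*)$ we have $[y_2,w]=0$ if $w$ has length three, and $[u_r,[y_2,w]]=0$ if $w$
is a letter. Therefore
\[
[u_1,u_2,w']=[y_2,u_1,x_2,w'].
\]
The tree on the right has a branch consisting of $y_2,y_1,x_1$ and the root. By
$(*)$, the form $f$ vanishes on it. This is a contradiction.

Let $j=4$. Call a block $[y,x]$ {\it light} if $\re\al_y<0$ or $\al_y=i$, and
call all other blocks {\it heavy}. Light blocks commute with each other, so
there is a heavy block. Eliminating again, we get a nonzero monomial in
compounds $[u_1,\ldots,u_s,w]$ with light $u$'s and heavy $w$. The weight of
each compound has real part at least $1$, and the weights add up to $3$. By
$(*)$ we have $s\le 1$ if $w$ is a letter, and $s=0$ if $w$ has length three. If
$w$ has length two and weight $1-\ga$, and $s\ge 1$, then all the $u$'s have
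weight $1+\ga$, and $\ga\neq\pm1$. The compound then has weight
$2+(s-1)(1+\ga)$. For $s\ge 2$ its real part exceeds $2$. So it would be the
only compound, and its weight would be $3$, although $\ga$ is not real. Hence
$s\le 1$. In all cases the length of a compound is at most three times the real
part of its weight. This gives $n-1\le 9$.
\end{proof}

\begin{prop}\label{nonzero}
Let $j=3$ if $k$ is odd, and $j=4$ if $k$ is even. Let $t$ be a caterpillar of
excess $j$ with cherries $K_0,K_1$, and suppose that $\val{t}\neq 0$ and
$q\neq 0$. If $j=3$, then $\al(K_0)=W\neq\al(K_1)$. If $j=4$, then one of the
following holds.
\begin{itemize}
\item[(A)] The weights outside $K_0$ lie in a set $\{\pm u\}$.
\item[(B)] The weights outside $K_0$ lie in $\{\pm u,\pm v\}$ for roots of unity
$u\neq\pm v$ with $W=3u+v$ and $1+3q=\abs{u+v}^2/4+\abs{u-v}^2/16$.
\end{itemize}
\end{prop}

\begin{proof}
Put $m=m_{K_0}$, $Z=X\setminus K_0$ and $l=j-1$. Choose $z=m+e$ with
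$\mu_{K_0}(z)\neq 0$. We have $e\neq 0$ because $\abs{m}\neq 1$. Contracting
$K_0$ at $z$ to a new leaf $o$ gives a tree function $F\neq 0$ on $Z\cup\{o\}$,
of excess $l$. We take $o$ as the root, and in this proof occurrence refers to
$F$. Primes denote the quantities of contracted trees.

Some $k+1$ leaves of $Z$ form an occurring set, so the sum of their weights is a
root of unity by lemma \ref{balance}. If $Z$ carries at most two distinct
weights, then lemma \ref{roots}(a) shows that $k$ is even and that (A) holds.
{\it From now on we assume that $Z$ carries at least three distinct weights.} We
rotate the plane so that $e$ is purely imaginary, and put $h=\im m$.

\smallskip
{\it Step 1: linear relations.} Consider a tree on which $F$ is nonzero, and
reinsert $K_0$. Proposition \ref{norm} applies to its contraction at every point
$m+\tilde e$ of the support of its function $\mu_{K_0}$. For a branch
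$J\subseteq Z$ with $s+1$ leaves, and for a cherry $\{o,c\}$, equations
\eqref{shift} and \eqref{circle} give
\begin{align*}
\abs{m'_J}^2&=\abs{m_J-\tfrac{s}{l}\tilde e}^2
=\text{const}-\tfrac{2s}{l}\bigl(m_J+\tfrac{s}{l}m\bigr)\cdot\tilde e,\\
\abs{m'_{oc}}^2&=\abs{m+\al_c-\de+\tfrac{l-1}{l}\tilde e}^2
=\text{const}+\tfrac{2(l-1)}{l}\bigl(\al_c-\de+\tfrac{1}{l}m\bigr)\cdot\tilde e.
\end{align*}
By \eqref{N}, the quotients $(\abs{m'_B}^2-1)/(s(l-s))$ with $1\le s<l$ all
agree, and $\abs{m'_B}^2=1$ for $s=l$. These are affine equations in $\tilde e$.
By the second claim of proposition \ref{mean} they hold at $\tilde e=0$ too, so
their linear parts vanish at $e$. Hence there is a real $\kappa$ with
$\im m_J+sh/l=(l-s)\kappa$ for $1\le s\le l$, and
$\im(\al_c-\de)+h/l=-\kappa$. With $\eta=-\kappa-h/l$ this reads
\begin{equation}\label{lin}
\im m_J=-h-(l-s)\eta,\qquad \im(\al_c-\de)=\eta.
\end{equation}
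Any one cherry of the contracted tree determines both $\eta$ and $q'$. By lemma
\ref{comb}(c) we may restrict $F$ to the trees for which $\eta$ and $q'$ are the
same as for $t$. Put $\xi=\eta+\im\de$. Then there is a real $\xi'$ such that
the following hold for all occurring $J\subseteq Z$ with $2\le\abs{J}\le j$.
\begin{itemize}
\item[(i)] $\im\al(J)=\xi'+(\abs{J}-1)\xi$.
\item[(ii)] $\abs{\re m_J}$ depends only on $\abs{J}$, and it equals
$\abs{\re z}$ for $\abs{J}=j$.
\end{itemize}
Here (ii) holds because $\re m_J=\re m'_J$, while $\abs{m'_J}$ and $\im m'_J$
depend only on $\abs{J}$. For $\abs{J}=j$ they equal $1$ and $-\im z$.

\smallskip
{\it Step 2: two kinds of leaves.} An occurring pair $\{a,b\}\subset Z$ extends
to an occurring triple $\{a,b,c\}\subset Z$, which contains a second occurring
pair, say $\{b,c\}$. By (i) we get $\im\al_a=\xi$ and $\im\al_b=\xi'$. These
pairs cover $Z$, and there are at least three weights, so $\xi\neq\xi'$. Write
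$x$ for the leaves with imaginary part $\xi$ and $y$ for those with imaginary
part $\xi'$, and let $p$ and $r$ be their numbers. Each $J$ as above contains
exactly one $y$. In particular the $x$'s commute in $\Ll(F)$. So every subset of
such a $J$ that contains its $y$ occurs as well.

By lemma \ref{comb}(b), some leaf $b$ forms occurring pairs with leaves $a,a'$
of different weights. These are of the same kind, so $\al_{a'}=-\bar\al_a$. As
quotients of weights are roots of unity, the rotated weights are still roots of
unity. From (ii) we obtain
\begin{equation}\label{red}
\re\de=\re\al_b.
\end{equation}
For $\abs{J}=j$ the number $m+m_J=\al(J)-\al(Z)$ is real by \eqref{lin}. Hence
\begin{equation}\label{ratio}
(p-j+1)\xi+(r-1)\xi'=0,\qquad p+r=k+j.
\end{equation}
In $\Ll(F)$ we have $[y,y',x]=0$, so elimination gives $r\le p$. If $r=p$, the
top component is spanned by monomials in the elements $[y_s,x_s]$. Such a
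monomial has the form $[y_1,w]$. But $\{o,y_1\}$ does not occur, by \eqref{lin}.
Hence $r<p$, and in particular $p\ge j+1$.

If $r=1$, then $\xi=0$. So the $x$'s have weights $\pm1$, both signs appear, and
$\al_y$ is not real. Since the $x$'s commute, $y$ forms an occurring set with
any $k$ of them. Two of these sets have weights that differ by $2$. Both weights
are nonreal roots of unity, which is impossible. So $r\ge 2$, and
$\xi\xi'\neq 0$. By \eqref{ratio} and lemma \ref{roots}(c), the quotient
$(p-j+1)/(r-1)$ is $1/2$, $2$ or $1$. The value $1/2$ is incompatible with
$r<p$, because it would give $p\le 2j-4$.

\smallskip
{\it Step 3: the quotient is $2$.} Then $p=2r+j-3$ and $\xi'=-2\xi=\pm1$. All
$y$'s have the same purely imaginary weight, and the $x$'s have real parts
$\pm\sqrt3/2$. So $b$ is a $y$, and $\re\de=0$ by \eqref{red}. Since
$l\de'=\al(Z)+z$ and $\re\de'=\re\de$, we get $\re\al(Z)=-\re z$. This number
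has absolute value at most one, and it is $\sqrt3/2$ times an integer of the
same parity as $p$.

If $j=3$, then $p$ is even and $\re\al(Z)=0$. Also $\im\al(Z)=p\xi+r\xi'=0$.
Hence $\al(K_0)=W$. We have $\al(K_1)\neq W$, because the real parts are
$\pm\sqrt3/2$ and $0$. This is the assertion.

If $j=4$, then $\abs{\re z}=\sqrt3/2$. By (ii), an occurring set of four leaves
in $Z$ contains $x$'s of both weights. It then contains occurring triples with
$\abs{\re m_J}=0$ and with $\abs{\re m_J}=\sqrt3$. This contradicts (ii).

\smallskip
{\it Step 4: the quotient is $1$.} Then $k=2(r-1)$, so that $j=4$, and
$\xi'=-\xi$. By \eqref{red} the weights in $Z$ are of the form $\pm\tau\pm i\xi$
with $\tau=\re\de\neq 0$. If $J$ has $\nu$ leaves of real part $-\tau$, then
$\re m_J=(1-2\nu)\tau$. One of the pairs $\{a,b\}$ and $\{a',b\}$ has $\nu=0$,
and it extends to an occurring triple with $\nu\le 1$. By (ii), all occurring
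pairs and triples in $Z$ have $\nu\le 1$. The same follows for occurring sets of
four leaves, since any two of their leaves lie in an occurring triple. Thus
$\abs{\re m_J}=\abs{\tau}$ in all these cases.

Let $h_1,h_2,h_3$ be the values of $\im m_J$ for the branches of $t$ with two,
three and four leaves that contain $K_1$. They form an arithmetic progression by
\eqref{lin}. By \eqref{N} and $q\neq 0$ we have $h_1^2=h_3^2\neq h_2^2$. Hence
$0=h_2=\xi-2\im\de$. So $W=4\tau+2i\xi$ and
$1+3q=\abs{m_{K_1}}^2=\tau^2+\xi^2/4$. This is (B) with $u=\tau+i\xi$ and
$v=\tau-i\xi$, up to our rotation.
\end{proof}

\begin{prop}\label{upper}
Let $\Lg$ have a periodic $k$-Leibniz derivation with $k\ge 3$. Then $\Lg$ is
nilpotent of class at most $k+3$ if $k$ is odd, and at most $k+4$ if $k$ is
even.
\end{prop}

\begin{proof}
Let $j=3$ for odd $k$ and $j=4$ for even $k$. Then $n=k+2+j$ is even and at
least $8$. Suppose that some tree of excess $j$ has nonzero value. Fix its
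labels, and let $f$ be the restriction of the tree function to its value of $q$.

If $q=0$, then proposition \ref{zero} leaves only the case $j=4$, $n=10$, with
$\abs{W}=4$. But then $k=4$, and $W=0$ by lemma \ref{balance}. So $q\neq 0$.
Choose a caterpillar $t$ with $f(t)\neq 0$, and apply proposition \ref{nonzero}
to both of its cherries. For $j=3$ this is already a contradiction.

Let $j=4$. We shall find a set $Y\subset X$ with $\abs{X\setminus Y}=\abs{Y}+2$
that meets every occurring set of four leaves in exactly one leaf.

Suppose that (B) holds for one of the cherries. For the other one, either (B)
holds with the same $u,v$, by lemma \ref{roots}(b), or (A) holds. Since $t$ has
middle leaves, in both cases all $n$ weights lie in $\{\pm u,\pm v\}$. Rotate so
that $u=\tau+i\xi$ and $v=\tau-i\xi$. Then $\de=\tau+i\xi/2$. For an occurring
set $J$ of four leaves we have $\abs{m_J}^2=1+3q=\tau^2+\xi^2/4$. Here $\re m_J$
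is an odd multiple of $\tau$, and $\im m_J=\im\al(J)-3\xi/2$ with
$\im\al(J)\in 2\xi\Z$. Hence $\im\al(J)=2\xi$. Since also $\im W=2\xi$, we can
take for $Y$ the set of leaves with imaginary part $-\xi$.

Otherwise (A) holds for both cherries. We may then assume that all weights are
$\pm 1$, and that the even integer $W$ is nonnegative. Every leaf lies in an
occurring set $J$ of five leaves, and $\abs{\al(J)-W}=1$. If $W\ge 6$, this
forces $W=6$ and all weights to be $1$, contrary to $n\ge 10$. So
$W\in\{0,2,4\}$. Let $K$ and $T$ be branches of $t$ with two and three leaves.
By \eqref{N} we have $4m_K^2=3m_T^2+1$. The possible values of the two sides are
as follows.
\[
\begin{array}{c|c|c}
W & 4m_K^2 & 3m_T^2+1\\ \hline
0 & 0,\,16 & 4,\,28\\
2 & 1,\,9,\,25 & 1,\,13,\,49\\
4 & 4,\,36 & 4,\,28,\,76
\end{array}
\]
Since $q\neq 0$, we must have $W=2$ and $m_K^2=1/4$. So every occurring set of
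four leaves has $\abs{\al(J)-3/2}=1/2$, that is, $\al(J)=2$. We take for $Y$ the
set of leaves of weight $-1$.

Finally, keep $f$ but assign new weights: $1$ on $X\setminus Y$, and
$\om,\om^2,-1,\ldots,-1$ on $Y$. Their sum is $3$. An occurring set $J$ of at
most four leaves has at most one leaf in $Y$, so $\al(J)-\abs{J}+1$ has absolute
value one. Proposition \ref{zero} with $j=3$ shows that $n$ is odd. This is a
contradiction.
\end{proof}

\section{Lie algebras of maximal class}\label{examples}

It remains to show that the bounds are attained.

\begin{lem}\label{real}
Let $1\le j<k$, and let $f\neq 0$ be a tree function on $k+2+j$ leaves. Suppose
that the weights add up to $j$, and that $m_J=\al(J)-\abs{J}+1$ is a root of
unity for every occurring set with $\abs{J}\le j+1$. Then $\Ll(f)$ has class
$k+1+j$ and admits a periodic $k$-Leibniz derivation.
\end{lem}

\begin{proof}
Let $P$ act on the component of an occurring set $J$ by $m_J$ if
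$\abs{J}\le j+1$, by $-m_{X\setminus J}$ if $\abs{J}\ge k+1$, and by $1$
otherwise. The complement of an occurring set occurs, so $P$ is periodic.
Suppose that the components of $J_1,\ldots,J_{k+1}$ have a nonzero bracket. Then
these sets are disjoint. Let $J_0$ be the complement of their union in $X$. We
have $\sum_{s=0}^{k+1}(\abs{J_s}-1)=j$. Hence $\abs{J_s}\le j+1$ for all $s$,
and $\sum_{s=0}^{k+1}m_{J_s}=W-j=0$. This is the Leibniz rule.
\end{proof}

We construct suitable tree functions from elements that resemble Kostrikin's
sandwich elements \cite{KOS}. Let $\Lambda$ be the free supercommutative algebra
on even generators $t_1,\ldots,t_r$ and odd generators $\eta_1,\ldots,\eta_r$,
$\theta_1,\ldots,\theta_r$. Let $A$ be its even part, and let $d$ be the odd
derivation with $dt_s=\eta_s$ and $d\eta_s=d\theta_s=0$. The maps
$y_s=\theta_sd$ are derivations of the commutative algebra $A$, and
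$y_sy_{s'}=0$ for all $s,s'$. For a Lie algebra $\Ls$ we form
\[
\Lm=(\Ls\otimes A)\rtimes\langle y_1,\ldots,y_r\rangle .
\]
Then $\ad(y_s)\ad(y_{s'})=0$ on $\Lm$. Put
$\Pi=\prod_s\theta_s\eta_s\neq 0$. Below we label the leaves other than the root
by $y_1,\ldots,y_r$ and by some elements $x_s\in\Lm$, and we put
$u_s=[y_s,x_s]$. A linear form $\la$ on $\Lm$ then defines a tree function $f$.
The root and the $x_s$ receive weight $1$.

\begin{ex}\label{odd}
For odd $k\ge 3$ there is a Lie algebra of class $k+3$ with a $k$-Leibniz
derivation $P$ such that $P^6=\id$.
\end{ex}

Take $r=(k+3)/2$. Let $\Ls$ be free on $e_1,\ldots,e_r$, and put
$x_s=e_s\otimes t_s$. Choose $\la$ to be nonzero on
$[u_1,\ldots,u_r]=[e_1,\ldots,e_r]\otimes\Pi$. There are $2r+1=k+4$ leaves.
Since the $y$'s commute and $\ad(y_s)\ad(y_{s'})=0$, no occurring set of at most
three leaves contains two $y$'s, whether or not it contains the root. Give the
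$y$'s the weights $\om,\om^2,-1,\ldots,-1$. Then $W=2$, and lemma \ref{real}
applies with $j=2$.

\begin{ex}\label{even}
For even $k\ge 4$ there is a Lie algebra of class $k+4$ with a $k$-Leibniz
derivation $P$ such that $P^2=\id$.
\end{ex}

Take $r=k/2+1$. Let $\Ls$ have the basis $H,v,v',c$ and the brackets $[H,v]=v$,
$[H,v']=-v'$, $[v,v']=c$. Put $x_s=H\otimes t_s$ for $s\le r$, and
$x_{r+1}=v\otimes 1$, $x_{r+2}=v'\otimes 1$. There are $2r+3=k+5$ leaves. Choose
$\la$ to vanish on $\langle H,v,v'\rangle\otimes A$ but not on
\[
[[u_1,\ldots,u_r,x_{r+1}],x_{r+2}]=c\otimes\Pi .
\]
We claim that no occurring set of four leaves contains two $y$'s. For sets with
three or more $y$'s this follows as before. Each $[y,x]$ lies in the abelian
subalgebra $H\otimes A$. So $[[y,x],[y',x']]=0$, and by elimination all
monomials in $y,y',x,x'$ vanish. For a set consisting of $y,y',x$ and the root,
we need $\la$ to vanish on the image of every product of $\ad(y)$, $\ad(y')$ and
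$\ad(x)$. Such a product is zero if the two $y$'s are adjacent. Otherwise it is
$\ad(y)\ad(x)\ad(y')=\ad([y,x])\ad(y')$, up to exchanging $y$ and $y'$, and
$\la$ vanishes on $[H\otimes A,\Lm]$. This proves the claim. By lemma
\ref{comb}(a) it also holds for smaller sets. Give all $y$'s the weight $-1$.
Then $W=3$, and lemma \ref{real} applies with $j=3$.

\smallskip
We collect our results in the following theorem.

\begin{thm}\label{main}
A finite-dimensional complex Lie algebra with a periodic $k$-Leibniz derivation
is nilpotent of class at most $c(k)$, where $c(1)=2$, $c(2)=5$, $c(k)=k+3$ for
odd $k\ge 3$, and $c(k)=k+4$ for even $k\ge 4$. The bound is attained for every
$k$.
\end{thm}

\begin{proof}
For $k=1$ the bound is \cite[Proposition 2.7]{BM}, and the Heisenberg Lie
algebra attains it. For $k=2$ the bound is proposition \ref{five}. It is
attained by the $8$-dimensional Lie algebra of class five with a periodic
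prederivation in \cite[Section 5]{BM}. For $k\ge 3$ combine proposition
\ref{upper} with examples \ref{odd} and \ref{even}.
\end{proof}

\end{document}
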